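\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,bm}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{\bm{u}}
\newcommand{\bp}{\bm{\phi}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}

\title{Stable Coupling of Nonconforming Finite Difference Methods Without Loss of Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonconforming interfaces between diagonal norm summation-by-parts
finite difference blocks of interior order $2q$ and boundary order $q\ge2$.
Norm-compatible projection operators are constructed whose stencils widen
slowly near the ends of an interface. The coupled method is proven to be energy
stable and to converge at the rate $q+1$ expected of conforming grids. This
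holds for linear symmetric hyperbolic systems in any dimension, on curved
blocks with hanging corners and unrelated parametrizations. It requires either
three conditions that do not involve the mismatch of the grids, or a
skew-symmetric change of rank two in each boundary closure. The widening cannot
be avoided: for advection from a fine grid into a coarse one, no stable penalty
coupling with a fixed stencil converges faster than $h^{q+1/2}$. With stencil
width $w$ the error is at least of order $h^{q+1/2}w^{-(4q^2-1)/2}$, and this
bound is attained until it reaches $h^{q+3/2}$.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{NONCONFORMING FINITE DIFFERENCE}{COUPLING WITHOUT LOSS OF ORDER}

\section{Introduction}
Multiblock finite difference methods are most economical when each block can be
meshed and refined without regard to its neighbors. The grids then fail to
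match, and data must cross the interfaces without harming stability or
accuracy. For summation-by-parts (SBP) operators~\cite{KS,Strand} coupled by
simultaneous approximation terms (SATs)~\cite{CGA}, stability is well
understood. Accuracy is much less so.

Mattsson and Carpenter~\cite{MC} obtained stable couplings from pairs of
interpolation operators that are adjoint in the SBP norms. Kozdon and
Wilcox~\cite{KW}, whose work is our starting point, factored the transfer
through a space of piecewise polynomials, the \emph{glue grid}. Their main
theorems give energy stability for two-dimensional acoustics on curved,
many-to-many interfaces. They study accuracy by experiment, and note that it
drops to first order if the two sides parametrize the interface differently.
Stable couplings have since been formulated for far more general meshes and
equations~\cite{LMN,AN,LN20,LWN}.

With the classical operators, these couplings meet a common obstacle. A
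diagonal norm operator of interior order $2q$ has boundary order $q$, and on
conforming grids it is expected to converge at rate $q+1$; see
\cite{Gus,SN19,SN21} for the theory. To match the boundary truncation error,
both interpolation operators should have order $q+1$. However, the orders of an
adjoint pair, measured by polynomial exactness, add up to at most
$2q+1$~\cite{LN15,LMN}. Friedrich et al.~\cite{FDW} avoid this barrier by
designing new SBP operators with a more accurate norm. Almquist, Wang, and
Werpers~\cite{AWW} keep the classical operators and use two adjoint pairs.
Their method is for equations with second derivatives in space, and the
recovered rate is observed numerically. Ranocha's recent convergence theorem for
curved meshes~\cite{Ran} gives the order of the pointwise truncation error. We
know of no proof of the rate $q+1$ for a first order system on nonconforming
grids, and of no lower bound on the error that applies to all stable couplings.

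Here we prove both. The barrier concerns exactness, whereas convergence needs
only small errors. The defect behind the barrier sits at the two ends of an
interface, and it becomes small when it is spread along the interface. For a
grid with $N+1$ points and spacing $h=1/N$ the results are as follows.
\begin{enumerate}
\item There are uniformly bounded, norm-compatible projections of stencil width
$O(w)$ whose $L^2$ error in both directions is $O(\varepsilon_w+h^{q+3/2})$
(Theorem~\ref{thm:proj}), where
\begin{equation}\label{eq:epsw}
  \varepsilon_w=h^{q+1/2}\,w^{-(4q^2-1)/2}.
\end{equation}
\item With $w\approx N^{2/(4q^2-1)}$ the coupled method is energy stable and
converges at rate $q+1$ (Theorems~\ref{thm:stab} and~\ref{thm:conv}). This
width is $N^{2/15}$ for $q=2$ and $N^{2/35}$ for $q=3$, and the projections
still have $O(N)$ nonzero entries. The two sides of an interface may be
parametrized independently.
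\item For advection, every stable, uniformly bounded penalty coupling of width
$w$ has error at least $c\,\varepsilon_w$ for some polynomial solution
(Theorem~\ref{thm:lower}). In particular the rate $q+1$ is impossible with a
fixed stencil.
\end{enumerate}
All results concern semi-discretizations and smooth solutions. We report no
numerical experiments.

\section{Definitions}\label{sec:def}
Throughout, $q\ge2$ is fixed, $N$ is large, and $x_j=jh$. The letters $c$ and
$C$ denote positive constants independent of $N$ and $w$. We write $\R f$ for
the nodal values of a function $f$, $e_j$ for the $j$th unit vector, and
$\Delta z_j=z_{j+1}-z_j$.

\begin{definition}[SBP operator]\label{def:sbp}
An SBP operator on $[0,1]$ is a matrix $D=H^{-1}Q$ with
$Q+Q^T=\mathrm{diag}(-1,0,\dots,0,1)$ and
\[
 H=h\,\mathrm{diag}(\sigma_0,\dots,\sigma_{r-1},1,\dots,1,\sigma_{r-1},\dots,\sigma_0),
 \qquad \sigma_j>0 .
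\]
The first $r$ rows of $D$ are exact for polynomials of degree at most $q$, and
the last $r$ rows are their mirror images. The other rows are the standard
central differences of order $2q$. The number $r$, the weights $\sigma_j$, and
the first $r$ rows of $Q$ do not depend on $N$.
\end{definition}

Let $\hat D=\hat H^{-1}\hat Q$ be the same operator on the half-line
$j=0,1,\dots$ with unit spacing, where $\sigma_j=1$ for $j\ge r$. The sequence
\[
 \zeta=\hat H\big(\hat Dx^{q+1}-(q+1)x^q\big)/(q+1)!
\]
vanishes for $j\ge r$. For smooth $f$, Taylor's theorem gives
\begin{equation}\label{eq:trunc}
 (Q\R f-H\R f')_j=
 \begin{cases}
  h^{q+1}f^{(q+1)}(0)\,\zeta_j+O(h^{q+2}),& j<r,\\
  O(h^{2q+1}),& r\le j\le N-r,
 \end{cases}
\end{equation}
with the mirror image of the first case at the right end.

The norm is also a quadrature rule. By the Euler--Maclaurin formula there is a
linear functional $\delta$ on polynomials such that
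\begin{equation}\label{eq:em}
 \Big|\sum_{j\ge0}\sigma_jF(j)-\int_0^\infty F\,dx-\delta(p)\Big|
 \le C_m\,\mathrm{Var}\,F^{(m-1)}
\end{equation}
whenever $F$ has compact support and equals a polynomial $p$ of degree less
than $m$ on $[0,r]$. Here $\mathrm{Var}$ is the total variation on
$[0,\infty)$. The next lemma is a one-sided form of known results on this
quadrature~\cite{HZ,LLN}.

\begin{lemma}\label{lem:quad}
Let $\kappa=(q!)^4/(2q+1)!$. Then $\delta(x^k)=0$ for $k\le2q-2$ and
$\delta(x^{2q-1})=-\kappa/(2q)$. Moreover, $\sum_j\zeta_jj^k=0$ for $k\le q-2$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:closure}.
\end{proof}

\begin{definition}[Projection operator]
A projection operator is a linear map $P$ from grid functions, with the $H$
inner product, to $L^2(0,1)$. Its adjoint is $P^*$. It has width $w$ if each
$Pe_j$ vanishes outside $[x_j-wh,x_j+wh]$. Its error $\epsilon(P)$ is the least
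number such that, for all smooth $f$,
\[
 \|P\R f-f\|_{L^2}+\|P^*f-\R f\|_H\le\epsilon(P)\,\|f\|_{C^{2q+1}} .
\]
\end{definition}

In the notation of~\cite{KW}, $P=P_{f2g}$ and $P^*=P_{g2f}$, and adjointness is
their $H$-compatibility. The accuracy conditions imposed there give
$\epsilon(P)=O(h^{q+1/2})$. The following operators use the same glue space.

\begin{theorem}\label{thm:proj}
For every integer $w\ge1$ with $w^{2q+1}\le cN$ there is a projection operator
$P$ into the piecewise polynomials of degree $2q-1$ on the grid cells with
$\|P\|\le C$, width $Cw$, and
\[
 \epsilon(P)\le C\big(\varepsilon_w+h^{q+3/2}\big).
\]
Both $P$ and $P^*$ are exact for polynomials of degree at most $q-1$. More than
$Cw^{2q+1}$ points from the ends, $P$ is ordinary piecewise Lagrange
interpolation.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:proj}.
\end{proof}

The choice we recommend is
\begin{equation}\label{eq:w}
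 w=\big\lceil N^{2/(4q^2-1)}\big\rceil,\qquad\text{for which}\qquad
 \epsilon(P)\le Ch^{q+3/2}.
\end{equation}
It is admissible since $w^{2q+1}=O(N^{2/3})$. The matrix of $P$ then has
$O(N+w^{2q+2})=O(N)$ nonzero entries. For two grids of comparable spacing, the
adjoint pair $(P^+)^*P^-$ and $(P^-)^*P^+$ has error $O(h^{q+1})$ in the maximum
norm in both directions. This does not contradict~\cite{LN15,LMN}, because the
operators are not exact in degree $q$.

\section{Symmetric Hyperbolic Systems: SBP-SAT Discretization}
On a domain $\Omega\subset\mathbb{R}^d$, $d\ge2$, we consider
\begin{equation}\label{eq:pde}
 A_0\,\partial_tu+\frac12\sum_{i=1}^d\big(A_i\,\partial_{x_i}u+\partial_{x_i}(A_iu)\big)+Ku=0 .
\end{equation}
The matrices depend smoothly on $x\in\overline\Omega$, the $A_i$ are symmetric,
and $A_0$ is positive definite. We write $A_n=\sum_in_iA_i$ for a unit normal
$n$.

The domain is a finite union of nonoverlapping blocks, each the image of
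$[0,1]^d$ under a smooth diffeomorphism $x(\xi)$ with Jacobian $J>0$. Each face
of a block is either \emph{exterior}, that is, contained in $\partial\Omega$,
or \emph{interior}. Almost every point of the union $\Gamma$ of the interior
faces lies on exactly two faces, with opposite normals. Nothing else is assumed
about how faces meet or how they are parametrized. Each block has a tensor
product grid, and all spacings lie between $ch$ and $h$.

Let $\tilde A_k=J\sum_i(\partial\xi_k/\partial x_i)A_i$. On the faces $\xi_k=1$
and $\xi_k=0$ we have $S_JA_n=\tilde A_k$ and $S_JA_n=-\tilde A_k$,
respectively, where $S_J$ is the surface Jacobian and $n$ points outward. To
treat the usual split forms together, we fix in each block a factorization
\begin{equation}\label{eq:fact}
 \tilde A_k=B_k^TG_kB_k,
\end{equation}
with $G_k$ constant and symmetric and $B_k(\xi)$ smooth, possibly rectangular.
One always exists: $B_ku=(u,\tilde A_ku)$ and
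$G_k=\frac12\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$ give the
standard skew-symmetric splitting. By the metric identities, (\ref{eq:pde})
becomes
\begin{equation}\label{eq:ref}
 JA_0\,\partial_tu+\sum_kB_k^TG_k\,\partial_k(B_ku)+\tilde Ku=0,
\end{equation}
where $\partial_k=\partial/\partial\xi_k$ and
$\tilde K=JK-\frac12\sum_k\big(B_k^TG_k\partial_kB_k-(\partial_kB_k)^TG_kB_k\big)$.
Note that $\tilde K-JK$ is skew-symmetric.

Let $\ip{\cdot}{\cdot}$ be the tensor product $H$ inner product summed over the
blocks, and $\ip{\cdot}{\cdot}_F$ the corresponding inner product on a face
$F$. Their norms satisfy
\begin{equation}\label{eq:trace}
 \|\bp\|_F\le Ch^{-1/2}\|\bp\| .
\end{equation}
Coefficients act on grid functions pointwise, and $D_k$ is the SBP operator in
direction $k$. The volume part of the scheme is
\[
 a_0(\bp,\bu)=\sum_k\ip{B_k\bp}{G_kD_kB_k\bu}+\ip{\bp}{\tilde K\bu}
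 -\frac12\sum_F\ip{\bp}{S_JA_n\bu}_F ,
\]
where the last sum is over all faces of all blocks.

\begin{lemma}\label{lem:single}
For every grid function, $a_0(\bu,\bu)=\ip{\bu}{JK\bu}$.
\end{lemma}
\begin{proof}
Since $G_k$ is constant and symmetric, the SBP property and (\ref{eq:fact})
turn $\ip{B_k\bu}{G_kD_kB_k\bu}$ into the sum of
$\frac12\ip{\bu}{S_JA_n\bu}_F$ over the faces $\xi_k=0,1$. These cancel the
last sum in $a_0$, and the skew-symmetric part of $\tilde K$ contributes
nothing.
\end{proof}

\subsection{Exterior Boundary Treatment}
Boundary conditions are taken in the form of Friedrichs~\cite{Fri},
\begin{equation}\label{eq:bc}
 (A_n-\Theta)u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Theta$ is a bounded matrix function with $z^T\Theta z\ge0$ for all $z$.
They are imposed by the form
\[
 a_1(\bp,\bu)=\frac12\sum_{F\text{ exterior}}\ip{\bp}{S_J\Theta\bu}_F .
\]
With the face terms of $a_0$, this is the usual penalty on $(\Theta-A_n)\bu/2$.
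The choice $\Theta=|A_n|$ gives the characteristic boundary condition.

\section{General interface treatment}
On an interior face $F$, let $P_F$ be the tensor product of one-dimensional
projection operators in the tangential directions. The glue function $\bar\bu$
is $P_F$ applied to the face values of $\bu$ and carried to the physical face
by the map of its own block. At almost every point of $\Gamma$ we thus have two
values $\bar\bu^\pm$. Let $n$ point out of the minus side and put
$[\bar\bu]=\bar\bu^--\bar\bu^+$. Given a bounded, symmetric, positive
semidefinite matrix function $\Sigma$ on $\Gamma$, define
\begin{equation}\label{eq:b}
 b(\bp,\bu)=\frac12\int_\Gamma\Big((\bar\bp^-)^TA_n\bar\bu^+-(\bar\bp^+)^TA_n\bar\bu^-
 +[\bar\bp]^T\Sigma[\bar\bu]\Big)\,ds .
\end{equation}
This does not depend on which side is called minus. The central flux is
$\Sigma=0$ and the upwind flux is $\Sigma=|A_n|$. The scheme is
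\begin{equation}\label{eq:scheme}
 \Lc(\bp,\bu):=\ip{\bp}{JA_0\dot\bu}+a_0(\bp,\bu)+a_1(\bp,\bu)+b(\bp,\bu)=0
 \quad\text{for all }\bp .
\end{equation}
Its mass matrix is pointwise, so the scheme is explicit. Its dissipation is
\[
 \Dc(\bu)=a_1(\bu,\bu)+\frac12\int_\Gamma[\bar\bu]^T\Sigma[\bar\bu]\,ds\ \ge0 .
\]

\begin{theorem}\label{thm:stab}
For any projection operators, the energy $E=\frac12\ip{\bu}{JA_0\bu}$ of a
solution of (\ref{eq:scheme}) satisfies
\[
 \frac{dE}{dt}=-\Dc(\bu)-\ip{\bu}{JK\bu}.
\]
In particular, $E$ does not increase if $K+K^T$ is positive semidefinite.
\end{theorem}
\begin{proof}
Take $\bp=\bu$ and use Lemma~\ref{lem:single}. The first two terms of
(\ref{eq:b}) cancel pointwise.
\end{proof}

\paragraph{Comparison with Kozdon and Wilcox~\cite{KW}}
For acoustics on a straight, affinely parametrized interface, (\ref{eq:b}) and
the face terms of $a_0$ reproduce their penalty, including its projection error
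term. Theorem~\ref{thm:stab} follows their argument. The difference on curved
interfaces is that the geometry is not projected with the solution. The two
glue functions meet at physical points, so the parametrizations need not agree.
The new content lies in the projections and in the error estimate that follows.

\subsection{Convergence}
From now on all one-dimensional projections have norm at most $C$ and error at
most $\epsilon$.

\begin{lemma}\label{lem:face}
Let $v$ be a smooth function on an interior face $F$. Then, with $C$ depending
on $\|v\|_{C^{2q+1}}$,
\[
 \|\overline{\R v}-v\|_{L^2(F)}\le C\epsilon,\qquad
 \Big|\ip{\bp}{S_JA_n\R v}_F-\int_F\bar\bp^TA_nv\,ds\Big|\le C\epsilon\|\bp\|_F .
\]
\end{lemma}
\begin{proof}
Replace the one-dimensional factors of $P_F\R$ by the identity, one at a time.
Each step costs $C\epsilon$, since the other factors are bounded. This proves
the first estimate. In the same way $\|P_F^*f-\R f\|_F\le C\epsilon$ for smooth
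$f$. In reference coordinates the integral equals
$\ip{\bp}{P_F^*(S_JA_nv)}_F$, and $S_JA_n=\pm\tilde A_k$ is smooth. This proves
the second estimate.
\end{proof}

To pass from rate $q+1/2$ to rate $q+1$ one must also deal with the boundary
closure, as on a single block. We give two ways to do so. The first leaves $D$
unchanged and uses the following conditions.
\begin{description}
\item[(H1)] Every solution of $\hat Dz=0$ with at most polynomial growth is
constant.
\item[(H2)] On each face $\xi_k\in\{0,1\}$ there is a smooth matrix function
$Y$ with $\tilde A_kY=B_k^T$.
\item[(H3)] For all $z$, $|A_nz|^2\le Cz^T\Sigma z$ on $\Gamma$ and
$|(A_n+\Theta^T)z|^2\le Cz^T\Theta z$ on $\partial\Omega$.
\end{description}
Condition (H1) is a half-line version of the nullspace consistency
of~\cite{SN19}. We verify it for the classical operator with $q=2$ in
Appendix~\ref{app:closure}. Condition (H2) holds on every noncharacteristic
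face. It also holds if $G_k$ is invertible and $B_k$ has full row rank on the
face, with $Y=B_k^T(B_kB_k^T)^{-1}G_k^{-1}$. This covers constant coefficients
on affine blocks. Condition (H3) holds for the upwind choices of $\Sigma$ and
$\Theta$.

For acoustics, where $u=(v,p)$, condition (H2) holds on all curved blocks with
$B_ku=(p,\,J\nabla\xi_k\cdot v)$ and
$G_k=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. (The splitting
in~\cite{KW} is a different one, $B_ku=(pJ\nabla\xi_k,\,v)$.) The penalties
of~\cite{KW} correspond to $z^T\Sigma z=\alpha(Z(n\cdot v)^2+p^2/Z)$ and
$\Theta z=(-pn,\,n\cdot v+2\alpha p/Z)$ for $z=(v,p)$. They satisfy (H3) when
$\alpha>0$.

\begin{lemma}\label{lem:corr}
Under {\rm(H1)} there is an exponentially decaying sequence $\omega$ with
$\hat Q\omega=-\zeta-\omega_0e_0$.
\end{lemma}

The second way needs no conditions but changes the closure slightly.

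\begin{lemma}\label{lem:mod}
One can add to $Q$ at each end a skew-symmetric matrix of rank at most two,
bounded norm, and support in $O(N^{1/(2q-1)})$ points, so that the result
$\tilde Q$ and $\tilde D=H^{-1}\tilde Q$ satisfy
$\|\tilde D\R f-\R f'\|_H\le Ch^{q+1}\|f\|_{C^{2q+1}}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:closure}. The operator $\tilde D$
has the SBP property with the same norm, so Theorem~\ref{thm:stab} holds for it
too. We can now state the main result.

\begin{theorem}\label{thm:conv}
Let $u$ be a smooth solution of (\ref{eq:pde}) and (\ref{eq:bc}) on
$\overline\Omega\times[0,t_f]$. Let $\bu$ solve (\ref{eq:scheme}) with
$\bu(0)=\R u(0)$. Then
\[
 \max_{0\le t\le t_f}\|\bu-\R u\|\le C\big(h^{s}+h^{-1/2}\epsilon\big),
\]
where
\begin{description}
\item[(a)] $s=q+1/2$ in all cases;
\item[(b)] $s=q+1$ if {\rm(H1)--(H3)} hold;
\item[(c)] $s=q+1$ in all cases if $D$ is replaced by $\tilde D$.
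\end{description}
With the projections of Theorem~\ref{thm:proj} and the width (\ref{eq:w}), the
error in cases {\rm(b)} and {\rm(c)} is $O(h^{q+1})$.
\end{theorem}
\begin{proof}
Suppose a time-dependent grid function $\bm v$ satisfies
\begin{equation}\label{eq:resid}
 |\Lc(\bp,\bm v)|\le\eta\big(\|\bp\|+\Dc(\bp)^{1/2}\big)\quad\text{for all }\bp .
\end{equation}
For $\be=\bu-\bm v$ we have $\Lc(\be,\be)=-\Lc(\be,\bm v)$. The computation in
Theorem~\ref{thm:stab} gives
\[
 \frac12\frac{d}{dt}\ip{\be}{JA_0\be}+\Dc(\be)
 \le C\|\be\|^2+\eta\|\be\|+\eta\,\Dc(\be)^{1/2}.
\]
By Young's and Gronwall's inequalities, $\|\be(t)\|\le C(\eta+\|\be(0)\|)$.

First take $\bm v=\R u$. The exterior face terms vanish by (\ref{eq:bc}). By
Lemma~\ref{lem:face} and the continuity of $u$, each of
\[
 b(\bp,\R u)\qquad\text{and}\qquad
 \frac12\sum_{F\text{ interior}}\ip{\bp}{S_JA_n\R u}_F
\]
equals $\frac12\int_\Gamma[\bar\bp]^TA_nu\,ds$ up to
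$C\epsilon\sum_F\|\bp\|_F$. Hence (\ref{eq:ref}) and (\ref{eq:trace}) give
\begin{equation}\label{eq:cons}
 \Lc(\bp,\R u)=\sum_k\big\langle B_k\bp,\;G_k\big(D_k\R(B_ku)-\R\,\partial_k(B_ku)\big)\big\rangle
 +O(h^{-1/2}\epsilon)\|\bp\| .
\end{equation}
The sum is $O(h^{q+1/2})\|\bp\|$ by (\ref{eq:trunc}). For $\tilde D$ it is
$O(h^{q+1})\|\bp\|$ by Lemma~\ref{lem:mod}. This proves (a) and (c).

For (b) we add a boundary layer to $\R u$ at each face. Write $\simeq$ for
equality up to $C(h^{q+1}+h^{-1/2}\epsilon)\|\bp\|$. Consider a face
$F=\{\xi_k=0\}$ of one block; the faces $\xi_k=1$ are treated by reflection.
Let $h_k$ be the spacing in direction $k$, and let $\bp_j$ be the restriction
of $\bp$ to the $j$th grid layer parallel to $F$. On $F$ put
$g=\partial_k^{q+1}(B_ku)$ and $v=YG_kg$, so that $\tilde A_kv=B_k^TG_kg$. By
(\ref{eq:trunc}) and (\ref{eq:cons}),
\[
 \Lc(\bp,\R u)\simeq\sum_FT_F,\qquad
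 T_F=h_k^{q+1}\sum_j\zeta_j\ip{\bp_j}{\R(\tilde A_kv)}_F .
\]
Define $\bc=\bc^F$ by $\bc_j=h_k^{q+1}\omega_j\R v$ in this block and by zero
in the others.

Since $\omega$ decays and $v$ is smooth, $\bc$, $\dot\bc$, and $D_lB_l\bc$ for
$l\ne k$ have norm $O(h^{q+3/2})$. So do the traces of $\bc$ on all faces other
than $F$. By (\ref{eq:trace}), the corresponding terms of $\Lc(\bp,\bc)$ are
$\simeq0$. In the term with $D_k$ we may replace $B_k$ by its value on $F$. It
changes by $O(jh)$ over $j$ layers, so this costs $O(h^{q+3/2})\|\bp\|$. We may
also replace $Q$ by $\hat Q$, at an exponentially small cost.
Lemma~\ref{lem:corr} and $\tilde A_k=-S_JA_n$ then give
\[
 \ip{B_k\bp}{G_kD_kB_k\bc}\simeq-T_F+\ip{\bp}{S_JA_n\bc}_F .
\]
It remains to add the terms of $\Lc$ on $F$. If $F$ is exterior, we get
\[
 T_F+\Lc(\bp,\bc)\simeq\frac12\ip{\bp}{S_J(A_n+\Theta)\bc}_F .
\]
If $F$ is interior, call its side the minus side. Lemma~\ref{lem:face} shows
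that $\ip{\bp}{S_JA_n\bc}_F\simeq\int_F(\bar\bp^-)^TA_n\bar\bc\,ds$, and so
\[
 T_F+\Lc(\bp,\bc)\simeq\frac12\int_F[\bar\bp]^T(A_n+\Sigma)\,\bar\bc\,ds .
\]
In both cases $\|\bc\|_F\le Ch^{q+1}$. By (H3) and
$|\Sigma z|^2\le Cz^T\Sigma z$, the right-hand side is at most
$Ch^{q+1}\Dc(\bp)^{1/2}$ in magnitude. Thus $\bm v=\R u+\sum_F\bc^F$ satisfies
(\ref{eq:resid}) with $\eta=C(h^{q+1}+h^{-1/2}\epsilon)$. Since
$\|\bm v-\R u\|=O(h^{q+3/2})$, part (b) follows.
\end{proof}

For example, take the acoustic problem of~\cite{KW} with the classical operator
for $q=2$, the first splitting above, and $\alpha>0$. With the width
(\ref{eq:w}) it converges at third order on every mesh of the kind considered
here.

\section{Lower Bounds}
We now show that the stencil has to grow. Let $X^+$ be the grid functions on
$0\le y\le1$ with spacing $h$ and the $H$ norm. Let $X^-$ be either the grid
functions with spacing $h^-\le\theta h$, for a fixed $\theta<1$ and the same
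SBP operator, or $L^2(0,1)$, in which case $\R$ is the identity. A linear
operator $\Sc$ on $X^-\oplus X^+$ has \emph{width} $w$ if
$\ip{\bp}{\Sc\bu}=0$ whenever the supports of $\bp$ and $\bu$ are more than $wh$
apart. We call it \emph{stable} if
\begin{equation}\label{eq:stable}
 2\ip{\bu}{\Sc\bu}\le\|\bu^-\|^2-\|\bu^+\|^2\quad\text{for all }\bu .
\end{equation}
In this section $\R f$ is the pair of restrictions of $f$, and constants may
depend on $\theta$ and $\Lambda$.

\begin{lemma}\label{lem:barrier}
Let $\Sc$ be stable, with $\|\Sc\|\le\Lambda$ and width $w\ge1$, where
$w^{2q+1}\le cN$. Then $\mu:=\max_{0\le k\le q}\|\Sc\R y^k\|\ge c\,\varepsilon_w$.
\end{lemma}
\begin{proof}
Let $rh\le\rho\le1/2$. Split $p=(\rho-y)^q$ as $f+\tilde f$, where $f=p$ for
$y\le\rho$ and $f=0$ for $y>\rho$. Put $L=\rho/h$. By Lemma~\ref{lem:quad},
$\delta((L-x)^{2q})=\kappa L+O(1)$. Apply (\ref{eq:em}) to $(L-x)_+^{2q}$ with
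$m=2q+1$ and rescale to get
\[
 \|(\R f)^+\|^2=\int_0^1f^2\,dy+\kappa\rho h^{2q}+O(h^{2q+1}).
\]
The same holds on the minus side with $h^-$ in place of $h$, where $h^-=0$ for
$L^2$. Therefore (\ref{eq:stable}) gives
\[
 \kappa(1-\theta^{2q})\rho h^{2q}-Ch^{2q+1}
 \le-2\ip{\R f}{\Sc\R p}+2\ip{\R f}{\Sc\R\tilde f}.
\]
The first term on the right is at most $C\rho^{q+1/2}\mu$. The second involves
only values within $wh$ of $\rho$, where $|p|\le(wh)^q$, so it is at most
$C\Lambda(wh)^{2q+1}$. Take $\rho=C_1w^{2q+1}h$ with $C_1$ large enough to
absorb this term and $Ch^{2q+1}$. Then
$\mu\ge ch^{2q}\rho^{1/2-q}\ge c\,\varepsilon_w$.
\end{proof}

\begin{corollary}\label{cor:sharp}
A projection operator with $\|P\|\le\Lambda$ and width $w\ge1$, where
$w^{2q+1}\le cN$, has $\epsilon(P)\ge c\,\varepsilon_w$. Thus
Theorem~\ref{thm:proj} is sharp for $w\le N^{2/(4q^2-1)}$.
\end{corollary}
\begin{proof}
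Take $X^-=L^2(0,1)$ and $\Sc(f,\bp)=\frac12(f-P\bp,\,P^*f-\bp)$. Then
(\ref{eq:stable}) holds with equality, and $\mu\le C\epsilon(P)$.
\end{proof}

A large residual need not imply a large error, so we turn to the solution
itself. Consider $u_t+u_x=0$ on the blocks $[-1,0]\times[0,1]$ and
$[0,1]\times[0,1]$, with spacings $h^-$ and $h$ in $y$. The spacings in $x$ are
arbitrary. Let $\bu_\Gamma\in X^-\oplus X^+$ collect the values at $x=0$. With
inflow data $g$, a general linear penalty coupling reads, on each horizontal
grid line,
\begin{equation}\label{eq:adv}
\begin{aligned}
 H\dot\bu^-+Q\bu^-&=e_{\rm last}\,(\Sc\bu_\Gamma)^--e_0(u_0^--g),\\
 H\dot\bu^++Q\bu^+&=e_0\,(\Sc\bu_\Gamma)^+ .
\end{aligned}
\end{equation}
For $g=0$, the energy of (\ref{eq:adv}) is nonincreasing for all initial data
exactly when (\ref{eq:stable}) holds. We do not assume that $\Sc$ is
conservative or that it is built from projections.

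\begin{theorem}\label{thm:lower}
Let $\Sc$ be as in Lemma~\ref{lem:barrier}, and use exact initial and inflow
data. Then for at least one of the solutions $u=y^k$, $0\le k\le q$,
\[
 \max_{0\le t\le1}\|\bu-\R u\|\ge c\,\varepsilon_w .
\]
Conversely, if $h^-\ge ch$, there is a stable $\Sc$ of width $Cw$ and norm at
most $C$ whose error is $O(\varepsilon_w+h^{q+3/2})$ for every smooth solution
$u=f(y)$.
\end{theorem}
\begin{proof}
Let $u=y^k$, $\be=\bu-\R u$, and $\mathcal E=\max_{0\le t\le 1}\|\be\|$. Put
$\bm z=\int_0^1\be\,dt$ and $\bm s=\Sc(\bm z_\Gamma+\R y^k)$. Integrating
(\ref{eq:adv}) in time gives, on a line of the left block,
\[
 H\be(1)+Q\bm z=e_{\rm last}\,s-e_0z_0 .
\]
Let $z_*$ be the last entry of $\bm z$ on this line, and let
$m^2=\|\bm z\|_H^2+\|\be(1)\|_H^2$. Let $\Xi$ be the diagonal matrix of the
nodal values of $x+1$. Multiply by $(\Xi\bm1)^T$. The SBP property and
$D\Xi\bm1=\bm1$ give $s=z_*+O(m)$. Next multiply by $(\Xi\bm z)^T$. The
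commutator $\Xi Q-Q\Xi$ is banded, with entries of the order of the spacing in
$x$, so $sz_*=\frac12z_*^2+O(m^2)$. Together these give
$z_*^2\le Cm|z_*|+Cm^2$, and hence $|z_*|+|s|\le Cm$.

On a line of the right block use the multiplier $1-x$, with $z_*$ the first
entry. This gives $s=-z_*+O(m)$ and $sz_*=-\frac12z_*^2+O(m^2)$, and the same
conclusion. Summing over the lines yields
$\|\bm z_\Gamma\|+\|\bm s\|\le C\mathcal E$. Thus
$\|\Sc\R y^k\|\le C(1+\Lambda)\mathcal E$, and Lemma~\ref{lem:barrier} proves
the lower bound.

For the converse take $P^\pm$ from Theorem~\ref{thm:proj}, with errors at most
$\epsilon$, and put $Z^\pm=I-(P^\pm)^*P^\pm$. Define $\Sc$ by
$\ip{\bp}{\Sc\bu}=\frac12\ip{\bp^-}{\bu^-}-\frac12\ip{\bp^+}{\bu^+}-b_0(\bp,\bu)$,
where
\[
 b_0(\bp,\bu)=\int_0^1\Big(\tfrac12\bar\bp^-\bar\bu^-+\tfrac12\bar\bp^+\bar\bu^+
 -\bar\bp^+\bar\bu^-\Big)dy+\sum_\pm\ip{Z^\pm\bp^\pm}{Z^\pm\bu^\pm}.
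\]
Since $b_0(\bu,\bu)\ge0$, this is stable, and $\|\Sc\R f\|\le C\epsilon$.
Testing the error equation with $\bp=(4\be^-,\be^+)$ gives
\[
 \frac12\frac{d}{dt}\big(4\|\be^-\|^2+\|\be^+\|^2\big)
 \le-b_0(\bp_\Gamma,\be_\Gamma)+C\epsilon\|\be_\Gamma\| .
\]
The form $2\alpha^2+\frac12\beta^2-\alpha\beta$ is positive definite, and
$I=Z^\pm+(P^\pm)^*P^\pm$. Hence
$b_0(\bp_\Gamma,\be_\Gamma)\ge c\|\be_\Gamma\|^2$. The right-hand side is
therefore at most $C\epsilon^2$, and $\|\be\|\le C\epsilon$ for $t\le1$.
\end{proof}

For bounded $w$ the rate is thus at most $q+1/2$. This applies to every stable
penalty built from the operators of~\cite{MC} or~\cite{KW}, however their free
parameters are optimized. The rate $q+1$ requires $w\ge cN^{1/(4q^2-1)}$.

\section{Conclusions}
Classical diagonal norm SBP blocks can be coupled across curved, nonconforming,
independently parametrized interfaces with an energy identity and with
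convergence at rate $q+1$. The price is a stencil that widens near the ends of
each interface like a small power of $N$. For penalty couplings that are to
work for all symmetric hyperbolic systems, this price cannot be avoided.

Several points remain open. The width $N^{2/(4q^2-1)}$ is optimal for the
accuracy $h^{q+3/2}$ of the projections. For convergence at rate $q+1$ we have
shown only that it is sufficient and that $N^{1/(4q^2-1)}$ is necessary. The
lower bound is for advection, and special systems such as acoustics may allow
fixed stencils. We have checked (H1) only for $q=2$, although
Theorem~\ref{thm:conv}(c) does not need it. The case $q=1$ is not covered.
Finally, Theorem~\ref{thm:conv} assumes that (\ref{eq:b}) is integrated
exactly, whereas the proof of Theorem~\ref{thm:stab} allows any quadrature with
positive weights.

\appendix

\section{Boundary Closures}\label{app:closure}
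In both appendices $\chi$ is a fixed smooth function that equals $1$ on $[0,1]$
and $0$ on $[2,\infty)$.

\paragraph{Proof of Lemma~\ref{lem:quad}}
Let $f=x^a\chi(hx)$ and $g=x^b\chi(hx)$ on the half-line, with $0\le a,b\le q+1$
and $1\le a+b\le2q$. Put $\tau^a=\hat Dx^a-ax^{a-1}$. This sequence is finitely
supported and vanishes for $a\le q$. For small $h$,
\[
 \hat Df-f'=\tau^a+\gamma f^{(2q+1)}+O(h^{2q+2-a}),\qquad
 \gamma=(-1)^{q+1}\frac{(q!)^2}{(2q+1)!},
\]
where $\gamma$ is the error constant of the central formula. The last two terms
vanish unless $c/h\le j\le C/h$. The same holds for $g$. The SBP property gives
$\sum_j\sigma_j(g\hat Df+f\hat Dg)_j=-f(0)g(0)=0$. By (\ref{eq:em}) with large
$m$, the sum $\sum_j\sigma_j(fg)'(j)$ tends to $(a+b)\delta(x^{a+b-1})$ as
$h\to0$. Hence
\[
 (a+b)\,\delta(x^{a+b-1})+\sum_j\sigma_j\big(j^b\tau^a_j+j^a\tau^b_j\big)
 +\gamma\lim_{h\to0}\int_0^\infty\big(gf^{(2q+1)}+fg^{(2q+1)}\big)dx=0 .
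\]
By scaling, the integral is a constant times $h^{2q-a-b}$. Taking $a,b\le q$
with $a+b<2q$ proves the first claim. For $a=b=q$, integrating by parts $q$
times shows that the integral is
$2(-1)^q\int_0^\infty f^{(q)}f^{(q+1)}dx=(-1)^{q+1}(q!)^2$. This proves the
second claim. Taking $a=q+1$ and $b\le q-2$ proves the third.

\paragraph{Proof of Lemma~\ref{lem:corr}}
The interior rows of $\hat Qz=0$ form a recurrence with constant coefficients.
Choose $\nu>1$ so that its characteristic polynomial has no root with modulus
in $(1,\nu]$. By antisymmetry of the stencil it has no root of modulus $1/\nu$
either. Consider $\hat Q^T$ on the sequences with
$\sum_j\nu^{2j}\omega_j^2<\infty$. Up to finite rank, it is similar to a banded
Toeplitz operator on $\ell^2$ whose symbol has no zero on the unit circle. Such
an operator is Fredholm~\cite[Chapter~1]{BG}. Hence the range of $\hat Q^T$ is
closed, and it is the annihilator of the solutions of $\hat Qz=0$ with
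$\sum_j\nu^{-2j}z_j^2<\infty$. By the choice of $\nu$ these solutions grow at
most polynomially, so they are constant by (H1). Lemma~\ref{lem:quad} gives
$\sum_j\zeta_j=0$. Thus $\hat Q^T\omega=\zeta$ is solvable, and the lemma
follows from $\hat Q+\hat Q^T=-e_0e_0^T$.

\paragraph{Condition {\rm(H1)} for $q=2$}
For the classical operator~\cite{Strand}, the first four rows of $\hat Dz=0$ are
\begin{gather*}
 -48z_0+59z_1-8z_2-3z_3=0,\qquad z_2-z_0=0,\\
 8z_0-59z_1+59z_3-8z_4=0,\qquad 3z_0-59z_2+64z_4-8z_5=0 .
\end{gather*}
After subtracting a constant, $(z_0,\dots,z_5)=s\,(0,3,0,59,413,3304)$ for some
$s$. The interior rows say that $y_j=z_{j+2}-z_j$ satisfies
$y_j=8y_{j-1}-y_{j-2}$ for $j\ge4$. Since $y_2=413s$ and $y_3=3245s$, induction
gives $|y_j|\ge7|y_{j-1}|$. Polynomial growth forces $s=0$, and then $z=0$.

\paragraph{Proof of Lemma~\ref{lem:mod}}
Let $L=\lceil N^{1/(2q-1)}\rceil$, and let $|\cdot|$ be the Euclidean norm. Let
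$\pi$ be the orthogonal projection of $\zeta$ onto the polynomials of degree at
most $q+2$ on $\{0,\dots,L\}$, extended by zero. Put $\bm s=\zeta-\pi$, and
define $\bm d$ by $\bm d^Tz=\Delta^{q+1}z_0$. At the left end add
$\bm d\bm s^T-\bm s\bm d^T$ to $Q$, and at the right end add its mirror image.

If such a polynomial $p$ has $\sum_{j\le L}p(j)^2=1$, then scaling gives
$|p^{(i)}(0)|\le CL^{-i-1/2}$. By Lemma~\ref{lem:quad}, $\sum_j\zeta_jp(j)$
involves only the derivatives with $i\ge q-1$. Hence
$|\pi|\le CL^{1/2-q}\le Ch^{1/2}$. Now let $\|f\|_{C^{2q+1}}\le1$. Since
$\bm s$ annihilates the Taylor polynomial of $f$ of degree $q+2$,
\[
 |\bm s^T\R f|\le Ch^{q+3}+CL^{1/2}|\pi|(Lh)^{q+3}\le CL^4h^{q+3}\le Ch^{q+3/2}.
\]
By (\ref{eq:trunc}), the left end contributes
$h^{q+1}f^{(q+1)}(0)\pi+\bm d\,\bm s^T\R f$ to $\tilde Q\R f-H\R f'$, up to a
vector of norm $O(h^{q+2})$. The right end is the same, and the interior
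contributes a vector of norm $O(h^{2q+1/2})$. So
$|\tilde Q\R f-H\R f'|\le Ch^{q+3/2}$. The lemma follows from
$\|H^{-1}z\|_H\le Ch^{-1/2}|z|$.

\section{Projection Operators}\label{app:proj}
We prove Theorem~\ref{thm:proj}. We use unit spacing, so the interval is
$[0,N]$ and $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm. Physical norms are
comparable to $h^{1/2}$ times these. For $f$ on $[0,1]$ let $f^h_j=f(jh)$. Put
\[
 L=qw^{2q+1},\qquad \eta=h^qL^{1/2-q}+h^{q+1}.
\]
The goal is an error $O(\eta)$. All corrections involve only indices up to $CL$
from an end, and we assume $CL\le N/2$. In particular $w^2\le L\le1/h$.

We start from Lagrange interpolation, whose adjoint is inaccurate only at the
ends. The defect is a combination of the bilinear forms
\[
 e_{ab}(z,\phi)=\Delta^az_0\,\Delta^b\phi_0,\qquad a+b\ge2q-1 .
\]
The key step is to split each of these into a part that is small when $\phi$ is
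smooth and a part that is small when $z$ is smooth.

\begin{lemma}\label{lem:split}
Fix $a,b$ with $a+b\ge2q-1$. Then $e_{ab}=\beta+\beta'$, where $\beta$ and
$\beta'$ have $\ell^2$ norm at most $C$ and bandwidth at most $Cw$, involve only
indices up to $CL$, and satisfy
\[
 |\beta(z,f^h)|\le C\eta\|z\|\,\|f\|_{C^{2q+1}},\qquad
 |\beta'(f^h,\phi)|\le C\eta\|\phi\|\,\|f\|_{C^{2q+1}} .
\]
Both left-hand sides vanish if $f$ is a polynomial of degree at most $q-1$.
\end{lemma}
\begin{proof}
If $b\ge q+1$ take $\beta=e_{ab}$, and otherwise, if $a\ge q+1$, take
$\beta'=e_{ab}$. The case $(a,b)=(q-1,q)$ follows from $(q,q-1)$ by exchanging
the arguments and the roles of $\beta$ and $\beta'$. So let $a=q$ and
$b\in\{q-1,q\}$, and normalize $\|f\|_{C^{2q+1}}=1$. We repeatedly use the
following consequence of summation by parts, valid for finitely supported
$\phi$:
\begin{equation}\label{eq:sbp}
 \Big|\sum_{j\ge0}u_j\,\Delta^s\phi_j\Big|
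 \le C\Big(\max_{j<s}|u_j|+\|\Delta^su\|\Big)\|\phi\| .
\end{equation}

Put $m_j=-1$ if $b=q$ and $m_j=j+1$ if $b=q-1$. Then
$\Delta^b\phi_0=\sum_jm_j\Delta^{q+1}\phi_j$. The sequence $c_j=m_j\chi(j/L)$
vanishes for $j\ge2L$, equals $m_j$ for $j\le q$, and satisfies
$|\Delta^ic_j|\le CL^{1-i}$ for $0\le i\le q+1$. Define the averages
\[
 (\mathsf Az)_j=\frac1w\sum_{i=0}^{w-1}z_{j+i},\qquad
 \mathsf W=I-(I-\mathsf A^{2q+1})^2=2\mathsf A^{2q+1}-\mathsf A^{4q+2}.
\]
They commute with $\Delta$. Since $\|\mathsf A\|\le1$ and
$\|\Delta\mathsf A\|\le2/w$, we have $\|\Delta^i\mathsf W\|\le Cw^{-i}$ for
$0\le i\le2q+1$. Also $|(z-\mathsf Wz)_j|\le Cw^2\max|\Delta^2z|$, with the
maximum taken within distance $Cw$ of $j$. Set
\begin{equation}\label{eq:beta}
 \beta(z,\phi)=\sum_{j\ge0}c_j\,(\mathsf W\Delta^qz)_j\,\Delta^{q+1}\phi_j,
 \qquad\beta'=e_{qb}-\beta .
\end{equation}
The claims on bandwidth, support, and polynomials are immediate.

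\emph{Boundedness.} Apply (\ref{eq:sbp}) to $u=c\,\mathsf W\Delta^qz$ with
$s=q+1$. The first entries of $u$ are $O(\|z\|)$. By the discrete Leibniz rule,
\[
 \|\Delta^{q+1}u\|\le C\sum_{i=0}^{q+1}L^{1-i}w^{-(2q+1-i)}\|z\|
 \le CLw^{-2q-1}\|z\|\le C\|z\| .
\]

\emph{Smooth second argument.} We have
$\beta(z,f^h)=\sum_ju_j\Delta^q(\mathsf Wz)_j$ with $u=c\,\Delta^{q+1}f^h$. The
first entries of $u$ are $O(h^{q+1})$. Since $h\le1/L$,
\[
 |\Delta^qu_j|\le C\sum_{i=0}^qL^{1-i}h^{2q+1-i}\le Ch^{q+1}L^{1-q}.
\]
There are $O(L)$ nonzero terms, so
$\|\Delta^qu\|\le Ch^{q+1}L^{3/2-q}\le Ch^{q+1}$. Now apply (\ref{eq:sbp}) with
$s=q$.

\emph{Smooth first argument.} Put $F=\Delta^qf^h_0$ and
$U_j=(\mathsf W\Delta^qf^h)_j-F$. Then
\[
 \beta'(f^h,\phi)=F\sum_j(m_j-c_j)\Delta^{q+1}\phi_j-\sum_jc_jU_j\,\Delta^{q+1}\phi_j .
\]
Here $|F|\le h^q$, the sequence $m-c$ vanishes for $j\le q$, and
$\|\Delta^{q+1}(m-c)\|=\|\Delta^{q+1}c\|\le CL^{1/2-q}$. By (\ref{eq:sbp}) the
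first term is at most $Ch^qL^{1/2-q}\|\phi\|$.

For the second term, $|U_0|\le Cw^2h^{q+2}\le Ch^{q+1}$, and
$|\Delta^lU_j|\le Ch^{q+l}$ for $1\le l\le q+1$. Hence the first entries of
$cU$ are $O(h^{q+1})$, and $|\Delta^lU_j|\le Ch^{q+1}L^{1-l}$ for
$0\le l\le q+1$ and $j\le2L+q+1$. The Leibniz rule gives
$|\Delta^{q+1}(cU)_j|\le Ch^{q+1}L^{1-q}$. As before, (\ref{eq:sbp}) bounds the
second term by $Ch^{q+1}\|\phi\|$.
\end{proof}

\paragraph{Lagrange interpolation and its defect}
On the cell $[j,j+1]$ let $P_0\phi$ be the polynomial of degree $2q-1$ that
interpolates $\phi$ at $j-q+1,\dots,j+q$. Near the ends the nodes are shifted
into $[0,N]$. Let $\ell_j=P_0e_j$ and $j_0=\max(r,2q)$. For
$j_0\le j\le N-j_0$, the function $\ell_j$ is a translate $\ell(x-j)$ of one
fixed function. For a polynomial $p$ of degree at most $2q-1$, exactness of the
interpolation gives
\[
 \int\ell p\,dx=\int_0^1\sum_{i\in\mathbb Z}\ell(x-i)\,p(x-i)\,dx=p(0).
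\]
So on the half-line the defect
\[
 \mathcal B(p,\phi)=\sum_{j\ge0}\Big(\int p\,\ell_j\,dx-\sigma_jp(j)\Big)\phi_j
\]
involves only $j<j_0$. In the Newton basis it reads
\[
 \mathcal B(p,\phi)=\sum_{a<2q}\ \sum_{b<j_0}\mu_{ab}\,e_{ab}(p,\phi),\qquad
 \mu_{ab}=\mathcal B\Big(\binom xa,\binom xb\Big).
\]
We claim that $\mu_{ab}=0$ for $a+b\le2q-2$. Let $p=\binom xa$, $g=\binom xb$,
and $\phi_j=g(j)\chi(hj)$. For small $h$,
\[
 \mu_{ab}=\mathcal B(p,\phi)=\int p\,P_0\phi\,dx-\sum_j\sigma_jp(j)\phi_j .
\]
The interpolation error is $O(h^{2q-b})$ on an interval of length $O(1/h)$.
Replacing $P_0\phi$ by $g\chi(h\,\cdot)$ therefore changes the integral by
$O(h^{2q-1-a-b})$, which tends to zero. By (\ref{eq:em}) and
Lemma~\ref{lem:quad}, $\mu_{ab}=-\delta(pg)=0$.

\paragraph{The corrected operator}
Apply Lemma~\ref{lem:split} to each remaining term. This gives
$\mathcal B=\beta_*+\beta_*'$, where $\beta_*=\sum\mu_{ab}\beta_{ab}$ and
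$\beta'_*=\sum\mu_{ab}\beta'_{ab}$. Let $\psi$ be the polynomial of degree at
most $2q-1$ with $\int_0^1\psi p\,dx=p(0)$ for all $p$ of that degree. Put
$(Tv)_j=\int_0^1v(j+x)\psi(x)\,dx$. Define $P$ by
\begin{equation}\label{eq:P}
 \int_0^Nv\,P\phi\,dx=\int_0^Nv\,P_0\phi\,dx-\beta_*(Tv,\phi)-(\text{mirror image})
 \quad\text{for all }v\in L^2 .
\end{equation}
Thus the correction on the cell $[j,j+1]$ is $-\beta_*(e_j,\phi)\psi(x-j)$. The
claims on the range, norm, and width of $P$, and on its form away from the
ends, follow from Lemma~\ref{lem:split}.

Let $\|f\|_{C^{2q+1}}\le1$ and $v(x)=f(hx)$. Then
$\|P_0f^h-v\|\le Ch^{2q-1/2}\le Ch^{q+1}$. The first estimate in
Lemma~\ref{lem:split} now gives $\|Pf^h-v\|\le C\eta$.

For the adjoint we must bound $\int v\,P\phi\,dx-\sum_j(H_{jj}/h)f^h_j\phi_j$.
By Taylor's theorem, $\int v\,\ell_j\,dx-f^h_j=O(h^{2q})$ for
$j_0\le j\le N-j_0$, and $(Tv)_j-f^h_j=O(h^{2q})$. Near the left end, $v$
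differs by $O(h^{2q})$ from its interpolant at $0,\dots,2q-1$. So the terms with
$j<j_0$ contribute $\sum\mu_{ab}e_{ab}(f^h,\phi)+O(h^{2q})\|\phi\|$. By
(\ref{eq:P}), the quantity to be bounded equals
\[
 \beta_*'(f^h,\phi)+(\text{mirror image})+O(h^{2q-1/2})\|\phi\| .
\]
This is at most $C\eta\|\phi\|$ by the second estimate in
Lemma~\ref{lem:split}. If $f$ is a polynomial of degree at most $q-1$, every
term in both estimates vanishes. Finally,
$h^{1/2}\eta\le\varepsilon_w+h^{q+3/2}$, which proves Theorem~\ref{thm:proj}.

\end{document}
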